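# A short proof that stable manifolds are dense for generic area-preserving diffeomorphisms of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks and Le Calvez proved that, for a $C^r$-generic area-preserving diffeomorphism of $S^2$, the stable manifolds of hyperbolic periodic points have dense union. We give a short proof for all $1\le r\le\infty$. It uses no prime ends, KAM theory, transversality of invariant manifolds, homoclinic points or Floer theory. These are replaced by one winding number computation: a nonseparating invariant continuum that contains the stable manifolds of its hyperbolic fixed points has fixed point index one.

## 1. Introduction

Let $\omega$ be a smooth area form on $S^2$, and let $\mathrm{Diff}^r_\omega$ be the space of $C^r$ diffeomorphisms preserving $\omega$. A *saddle* is a hyperbolic periodic point, and a *continuum* is a nonempty compact connected set. As in [6], let $E(f)$ be the union of the elliptic periodic points of $f$ and of the periodic continua that contain no periodic point.

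**Theorem.** *Let $1\le r\le\infty$. For every $f$ in a dense $G_\delta$ subset of $\mathrm{Diff}^r_\omega$, the union of the stable manifolds of the saddles of $f$ is dense in $S^2$, the same holds for the unstable manifolds, and $E(f)$ has empty interior.*

### Previous proofs

The theorem is due to Franks and Le Calvez [6]. It is Theorem 9.15 of the arXiv version, which states it for $r\ge3$. Their proof uses KAM circles around elliptic points, transversality of invariant manifolds, prime ends, Mather's theorem on prime end rotation numbers [8], and the generic existence of homoclinic points due to Robinson and Pixton [11]. From these it builds a structure theory of invariant continua.

Xia [13] shortened the deduction and extended the result to all closed orientable surfaces and all $r\ge1$. Koropecki, Le Calvez and Nassiri [7, Theorem 8.10] filled a gap in that extension. On the sphere, Xia's is the simplest proof I know. It still rests on KAM theory, transversality, prime ends and Mather's theorem. Oliveira and Contreras [10] removed the KAM hypothesis from Mather's theorem by a finer study of prime ends.

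Asaoka and Irie [1] proved the stronger result that periodic points are generically dense. Their proof depends on the asymptotics of spectral invariants in embedded contact homology.

### What is new

The topological proofs above first show that, generically, periodic points stay off the boundaries of invariant domains. This is where the heavy tools are used. We skip that step. We allow fixed points on the boundary, and also saddle connections, and compute the index directly.

**Proposition.** *Let $g\in\mathrm{Diff}^1_\omega$ have no fixed point with eigenvalue $1$. Let $K$ be an invariant continuum whose complement is nonempty and connected. Suppose that $K$ contains the stable manifold of each hyperbolic fixed point in $K$. Then the indices of the fixed points in $K$ sum to $1$.*

I have not found this statement in the literature. With it, the only generic property needed is nondegeneracy of periodic points. Section 2 deduces the Theorem, and Section 3 proves the Proposition.

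Several ideas are borrowed, and each is proved here in the form needed.

- The plan of finding an annulus by a Lefschetz count and then twisting it comes from [6, 13].
- Lemma 2 is Franks's argument with mean rotation and returning discs [4, 5].
- Lemma 3 is the area argument of Cartwright and Littlewood [3].
- The dichotomies for branches and quadrants in Lemma 5 echo [8] and [6, §6].
- The winding number computation is in the spirit of Bell's formula "index = variation + 1" (see [2]).

### Results used

We use Baire's theorem, the stable manifold and Hartman–Grobman theorems, the Lefschetz formula, Poincaré recurrence and Birkhoff's ergodic theorem. We also use the following five facts. The last three are standard plane topology (see [9]). A set is *free* for a map if it is disjoint from its image.

**(T1)** (Robinson [12].) Call $f$ *nondegenerate* if, for every $n\ge1$, no fixed point of $f^n$ has eigenvalue $1$. Nondegenerate maps are dense in $\mathrm{Diff}^r_\omega$.

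**(T2)** (Franks's form of Brouwer's lemma [4, Proposition 1.3].) Let $H$ be an orientation-preserving homeomorphism of the plane. Let $B_0,\dots,B_k=B_0$, with $k\ge1$, be free open discs, any two of which are equal or disjoint. If for each $i<k$ some positive iterate of $B_i$ meets $B_{i+1}$, then $H$ has a fixed point.

**(T3)** Let $U\subset S^2$ be nonempty, open and connected, and let $K$ be a component of $S^2\setminus U$. Then $S^2\setminus K$ is an open topological disc. If $K'$ is another component, then $S^2\setminus(K\cup K')$ is an open annulus, and some smooth Jordan curve in $U$ separates $K$ from $K'$.

**(T4)** An open topological disc $D\subset S^2$ is separated by any open arc in $D$ that has two distinct endpoints in $\partial D$.

**(T5)** Let $X\subset\mathbb C$ be a continuum containing $0$, and let $c$ lie in the unbounded component of $\mathbb C\setminus X$. Then $\zeta\mapsto1-\zeta/c$ has a unique continuous logarithm $L_X(\zeta,c)$ on $X$ that vanishes at $0$. It is jointly continuous in $(\zeta,c)$. (For existence, move $c$ to $\infty$ outside $X$ and lift the resulting homotopy.)

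## 2. Proof of the Theorem from the Proposition

Let $f$ be nondegenerate, and let $V$ be an open disc that meets no stable manifold of a saddle. We will create a saddle in $V$ by an arbitrarily small perturbation.

Let $U$ be the component of $\bigcup_{j\in\mathbb Z}f^j(V)$ containing $V$. It meets no stable manifold either. Since area is preserved, there is a least $q\ge1$ with $f^q(U)=U$. Put $g=f^q$.

**Lemma 1.** *There are disjoint $g$-invariant continua $K_+$ and $K_-$, each containing a fixed point of $g$, such that $W=S^2\setminus(K_+\cup K_-)$ is an open annulus without periodic points. Some smooth Jordan curve in $U\cap W$ separates $K_+$ from $K_-$.*

*Proof.* For $n\ge1$ the set $\mathrm{Fix}(g^n)$ is finite, so $U_n=U\setminus\mathrm{Fix}(g^n)$ is open, connected and invariant. Let $K$ be a component of $S^2\setminus U_n$ that contains a fixed point of $g^n$. It is $g^n$-invariant, and its complement is connected by (T3). It contains the stable manifolds of its saddles, since these are connected and miss $U_n$.

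By the Proposition, $K$ has index $1$ for $g^n$. The total index on $S^2$ is $2$, so there are exactly two such components.

Let $K_\pm$ be the two components for $n=1$. The set $S^2\setminus U_n$ is obtained from $S^2\setminus U_1$ by adding finitely many isolated points. Hence $K_\pm$ are the two components for every $n$, and they contain all periodic points. Now apply (T3) to $U_1$. ∎

Thicken this curve to a compact annulus $A\subset U\cap W$, with coordinates $(u,v)\in\mathbb R/\mathbb Z\times[-\varepsilon,\varepsilon]$ in which $\omega=du\wedge dv$. Choose a smooth nonzero function $\beta\ge0$ with support in $(-\varepsilon,\varepsilon)$. Define
$$\varphi_t(u,v)=(u+t\beta(v),v),$$
extended by the identity outside $A$, and put $g_t=g\circ\varphi_t$.

**Lemma 2.** *There are arbitrarily small $t>0$ for which $g_t$ has a periodic point in $W$.*

*Proof.* Identify $S^2$ smoothly with $\mathbb C\cup\{\infty\}$ so that $0\in K_-$ and $\infty\in K_+$ are fixed by $g$. On the universal cover of $\mathbb C^*$, let $\theta=\arg/2\pi$, and let $T$ be the deck transformation with $\theta\circ T=\theta+1$. The preimage $\widetilde W$ of $W$ is homeomorphic to the plane.

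Choose lifts $G_t$ of $g_t$ depending continuously on $t$. They commute with $T$, so the displacement $\theta\circ G_t-\theta$ is a function on $\mathbb C^*$. It is bounded, because $g_t$ is a $C^1$ diffeomorphism near $0$ and $\infty$. Let $\rho(t)$ be its mean over $W$. Mean displacements add under composition of area-preserving maps, so
$$\rho(t)=\rho(0)\pm\frac{t}{\operatorname{area}(W)}\int\beta(v)\,dv .$$
Choose an arbitrarily small $t>0$ for which $\rho(t)=m/n$ is rational, with $n\ge1$. The lift $H=T^{-m}G_t^n$ of $h=g_t^n$ has mean displacement zero on $W$.

Suppose that $h$ has no fixed point in $W$. Then $W$ is covered by the $h$-free round open discs $B\subset W$. For such a disc, with a lift $\widetilde B$, put
$$R(B)=\{k\in\mathbb Z:\ H^j(\widetilde B)\cap T^k(\widetilde B)\ne\emptyset\text{ for some }j\ge1\}.$$
This set is nonempty by recurrence. By (T2) on $\widetilde W$, no nonempty finite sum of its elements, with repetitions allowed, is zero. So its elements are all positive or all negative.

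If $B'\subset B$, then $R(B')\subset R(B)$. Hence discs that meet have the same sign. As $W$ is connected, all the discs have the same sign, say positive.

Therefore a point of $B$ has total displacement at least $N-1$ at its $N$-th return to $B$. Almost every point of $B$ returns with positive frequency. So the Birkhoff average of the displacement is positive almost everywhere on $W$. This contradicts the vanishing of the mean. ∎

### Creating the saddle

Put $f_t=f\circ\varphi_t$. It tends to $f$ in $\mathrm{Diff}^r_\omega$ as $t\to0$. The sets $f(U),\dots,f^{q-1}(U)$ miss $A$, so $f_t^q=g_t$ on $U$. Finitely many of the open sets $f^j(V)$ cover the compact set $A$. Hence, for small $t$, every $f_t$-orbit that meets $A$ also meets $V$.

Every periodic orbit of $g_t$ in $W$ meets $A$, since $g$ has no periodic point in $W$. By Lemma 2, some iterate $g_{t_1}^n$ has a fixed point in $A$, with $t_1>0$ as small as we wish. By compactness there is a least $\tau\in[0,t_1]$ for which $g_\tau^n$ has a fixed point $x\in A$, and $\tau>0$. Let $k$ be the least period of $x$ under $g_\tau$.

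The matrix $M=Dg_\tau^k(x)$ has eigenvalue $1$. Otherwise, by the implicit function theorem, the periodic orbit would persist in $W$ for some $t<\tau$, and it would still meet $A$. Since $\det M=1$, in Darboux coordinates centred at $x$ we have $M=I+N$ with $N$ nilpotent.

Take $Y=N^{\mathsf T}$ if $N\ne0$, and $Y=\operatorname{diag}(1,-1)$ if $N=0$. Then $Y$ is traceless and $\operatorname{tr}(Me^{sY})>2$ for small $s>0$. Cutting off a quadratic Hamiltonian gives an area-preserving flow $\psi_s$ that equals $e^{sY}$ near $x$ and is the identity near the other points of the $f_\tau$-orbit of $x$. For $f_\tau\circ\psi_s$ this orbit is unchanged, and its return derivative is $Me^{sY}$. It is therefore a saddle orbit, and it meets $V$.

### Conclusion

For an open disc $V$, let $\mathcal G_V$ be the set of maps for which the stable manifold of some saddle meets $V$. This set is open, because saddles and compact pieces of their stable manifolds vary continuously with the map. We have just shown that its closure contains every nondegenerate map, so it is dense by (T1).

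Intersecting the sets $\mathcal G_V$ over a countable basis of discs gives a dense $G_\delta$ on which the stable manifolds have dense union. Intersecting this set with its image under $f\mapsto f^{-1}$ gives the unstable manifolds as well.

Finally, a periodic continuum that meets $W^s(p)$ contains a point of the orbit of $p$. No elliptic periodic point lies in $W^s(p)$. So $E(f)$ misses a dense set and has empty interior. ∎

## 3. Proof of the Proposition

The set $D=S^2\setminus K$ is an invariant open disc, by (T3). It contains a fixed point: otherwise a small free disc would return to itself, contradicting (T2). Identify $S^2$ smoothly with $\mathbb C\cup\{\infty\}$ so that this fixed point is $\infty$ and $0\in K$. Distances are Euclidean in $\mathbb C$. We will prove:

$$1-\frac{z}{g(z)}\ \text{ has a continuous logarithm on }\ \{z: 0<d(z,K)\le\delta\}\ \text{ for some }\delta>0. \tag{$*$}$$

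This suffices. Since $D$ is a disc, there is a positively oriented Jordan curve $\Gamma$ around $K$ that lies, together with its inside, within distance $\delta$ of $K$. By $(*)$, all fixed points on or inside $\Gamma$ belong to $K$. Their total index is the winding number of $g(z)-z$ along $\Gamma$. By $(*)$ again, this equals the winding number of $g(\Gamma)$ about $0$. That number is $1$, because $g$ preserves orientation and $g^{-1}(0)\in K$.

### The area argument

**Lemma 3.** *Let $h$ be an iterate of $g$. Let $Q\subset D$ be nonempty, connected, closed in $D$, and free for $h$. Let $O$ be the component of $D\setminus Q$ containing $\infty$. Then $h(Q)\subset O$, and $D\setminus O$ is free for $h$.*

*Proof.* Every component of $D\setminus Q$ is open and accumulates on $Q$. Hence $O\cup Q$ and $D\setminus O$ are connected.

Suppose that $h(Q)$ lies in a component $O'\ne O$. Then $O\cup Q$ misses $h(Q)$ and contains $\infty$, so it lies in $h(O)$. The open set $h(O)$ contains $Q$, so it also meets $O'$. It therefore has larger area than $O$, which is impossible. Thus $h(Q)\subset O$.

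The same argument for $h^{-1}$ gives $Q\subset h(O)$. The connected set $D\setminus O$ misses $h(Q)$ and meets $h(O)$. So it lies in $h(O)=D\setminus h(D\setminus O)$. ∎

### Tails

A *tail* of $z\in\mathbb C\setminus K$ is a path in $\mathbb C\setminus\{g(z)\}$ from $z$ to $K$ that meets $K$ only at its endpoint. Continue the logarithm $L_K(\,\cdot\,,g(z))$ of (T5) backwards along the tail, from $K$ to $z$. The result is a logarithm of $1-z/g(z)$, which we call the *value* of the tail.

**Lemma 4.** *Let $F\subset\mathbb C$ be compact, with $F\cap D$ free for $g$, and let $Q$ be a component of $F\cap D$. There is a continuous function $\ell$ on $Q$ such that, for $z\in Q$, every tail of $z$ contained in $F$ has value $\ell(z)$.*

*Proof.* We may assume that at least one such tail exists. Then $X=K\cup Q$ is a continuum containing all these tails. By Lemma 3, $g(Q)$ lies in the unbounded component of $\mathbb C\setminus X$. By uniqueness in (T5), $L_X$ extends $L_K$. Take $\ell(z)=L_X(z,g(z))$. ∎

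Note that every path in $F$ from $z\in Q$ to $K$, stopped when it first meets $K$, is a tail. Also, if $F$ is a neighbourhood of $z$, then so is $Q$.

We use two kinds of tails.

- A *short tail* is the straight segment from $z$ to a nearest point of $K$.
- Given coordinates centred at a fixed point $p\in K$, the *radial tail* is the coordinate segment $[z,p]$, stopped when it first meets $K$.

**Lemma 5.** *Each fixed point $p\in K$ has local coordinates and arbitrarily small compact neighbourhoods $P$ with the following properties.*

*(a) For $z\in P\cap D$, the radial tail avoids $g(z)$, and its value is continuous in $z$.*

*(b) For $z\in\partial P\cap D$ close enough to $K$, the radial tail and all short tails have the same value.*

*Proof of $(*)$ from Lemma 5.* Choose disjoint such neighbourhoods $P$ of the finitely many fixed points in $K$. Let $Z$ be the set of points $z$ with $0<d(z,K)\le\delta$ that lie in the interior of no $P$.

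The compact set $K\setminus\bigcup\operatorname{int}P$ contains no fixed point. So, for small $\delta$, the closed disc of radius $2\delta$ about any point of $Z$ is free. By Lemma 4, the values of short tails define a single-valued continuous function on $Z$. Inside each $P$ use the radial tails. By Lemma 5, for small $\delta$ these functions glue to the required logarithm. ∎

### Proof of Lemma 5

**Case 1: $Dg(p)$ has no positive eigenvalue.** Use the coordinate of $\mathbb C$. For $z\neq p$ near $p$, the angle between $z-p$ and $g(z)-p$ is bounded away from zero. So there is $\alpha>0$ such that, for all small $\eta$, every closed sector with vertex $p$, radius $2\eta$ and angle $\alpha$ is free once $p$ is removed.

Let $P$ be the closed disc of radius $\eta$ about $p$. For $z\in P\cap D$, the sector bisected by the ray through $z$ is a neighbourhood of $z$. It contains the radial tails of all points near $z$. If $z\in\partial P$ is close enough to $K$, it also contains the short tails of $z$. Lemma 4 gives (a) and (b).

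**Case 2: $Dg(p)$ has a positive eigenvalue.** Then $p$ is hyperbolic, with both eigenvalues positive. By Hartman–Grobman there are topological coordinates near $p$ in which
$$g(x,y)=(2x,\,y/2)\quad\text{on }\Sigma=[-3,3]^2 .$$
We may shrink $\Sigma$ at will by rescaling the coordinates. By hypothesis, the $y$-axis lies in $K$.

*Each unstable branch of $p$ lies entirely in $K$ or entirely in $D$.* Parametrize the branch by $\mathbb R$ so that $g$ acts as a translation. If the branch meets both of the invariant sets $K$ and $D$, it contains an open arc $Q\subset D$ with endpoints in $K$. This arc is free for every $g^n$ with $n\ge1$. By (T4), $D\setminus Q$ has a component that does not contain $\infty$. By Lemma 3, this open set is free for all these iterates, contradicting recurrence.

If the branch on the side $x>0$ lies in $D$, then $D$ contains $[3/2,3]\times[-\varepsilon,\varepsilon]$ for some $\varepsilon>0$. Taking backward iterates, $D$ contains $(0,3]\times[-\varepsilon,\varepsilon]$. The same applies to the side $x<0$. After shrinking $\Sigma$ we may therefore assume the following.

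- On each side of the $y$-axis in $\Sigma$, either the horizontal half-axis lies in $K$, or the whole half-square lies in $D$.
- Each open quadrant of $\Sigma$ either misses $K$ or contains points of $K$ arbitrarily close to $p$.

In each open quadrant choose a point $w$. If the quadrant meets $K$, take $w\in K\cap[-1,1]^2$. Otherwise take $w=(\pm1,\pm1)$. Let $P$ be the union of the four closed rectangles with sides parallel to the axes and diagonals $[p,w]$.

*Proof of (a).* The radial tail avoids $g(z)$ because $g$ doubles $|x|$. If $z$ is off the axes, a thin closed sector about the ray through $z$ is free once $p$ is removed, because $g$ divides slopes by $4$. Lemma 4 then gives continuity at $z$.

If $z\in D$ is on the $x$-axis, its half-square lies in $D$. The radial tails of points $z'$ near $z$ are then the whole segments $[z',p]$. These vary continuously, and so do their values.

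*Proof of (b).* A half-axis that is not in $K$ lies between two rectangles of equal width. So every $z\in\partial P\cap D$ lies on a side $\sigma$ of one of the rectangles that joins its corner $w$ to a point $e$ on an axis. By symmetry, assume that $w$ is in the first quadrant.

Suppose first that $w\in K$. Then both adjacent half-axes lie in $K$, so $z$ is in the open quadrant. We compare both kinds of tail with a third one, which runs from $z$ along $\sigma$ towards $w$.

The compact set $\sigma$ is free, so it has a free compact neighbourhood. If $z$ is close enough to $K$, this neighbourhood contains the short tails as well as the third tail. By Lemma 4 they have the same value.

The set $(p,z]\cup[z,w]$ is also free. Indeed, if $\sigma$ is vertical, then $g((p,z])$ has smaller slope $y/x$ than every point of this set, and $g([z,w])$ has larger abscissa. If $\sigma$ is horizontal, exchange $x$ and $y$ and use $g^{-1}$. By Lemma 4, the radial tail and the third tail have the same value.

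Suppose now that $w\notin K$. Then $w=(1,1)$ and the open quadrant misses $K$. If $e\notin K$, then $\sigma$ is at positive distance from $K$ and there is nothing to prove. Otherwise the half-axis through $e$ lies in $K$, and a point $z\in\sigma$ close to $K$ is close to $e$. A short tail of $z$ then stays near $e$ and ends on that half-axis, while the radial tail ends at $p$.

These two tails and a segment of the half-axis form a loop in $\Sigma$. The loop misses the horizontal ray going right from $g(z)$:

- if $z=(1,y)$, the loop lies in $\{x<2\}$, while $g(z)=(2,y/2)$;
- if $z=(x,1)$, the loop has height $1/2$ only at abscissas $0$ and $x/2$, while $g(z)=(2x,1/2)$.

So the loop is contractible in $\Sigma\setminus\{g(z)\}$. Since its segment on the axis lies in $K$, the two tails have the same value. This proves Lemma 5, and with it the Proposition. ∎
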